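\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\sW}{\mathsf W}
\newcommand{\sF}{\mathsf F}
\newcommand{\sR}{\mathsf R}
\newcommand{\sM}{\mathsf M}
\newcommand{\sE}{\mathsf E}

\begin{document}

\title{Secondary Characteristic Classes of \'Etale Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An \'etale differentiable stack of dimension $q$, such as the leaf space of a foliation, has characteristic classes indexed by $H^*(WO_q)$. Their linear independence has been an open problem since the work of Bott and Haefliger. We study the monomials which contain sufficiently many Pontryagin factors; every monomial becomes one of these after multiplication by a power of $p_1$. We prove that the variable ones are linearly independent. We then show that the Haefliger--Thurston conjecture implies the independence of the rigid ones of non-maximal weight. Without assuming any conjecture, we obtain, for every finite $r\ge3$, infinitely many rigid classes which contain an odd Chern class and are non-zero for foliations of class $C^r$. The main tool is an ineffective \'etale stack, built from a rational Heisenberg group, which lets one add a flat bundle to a normal bundle without raising the codimension.
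\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This article concerns the universal cohomology classes of \'etale differentiable stacks. In \cite{Car}, Carchedi shows that an \'etale stack is the \'etal\'e realization of a small gerbe over its effective part, the latter being defined by means of a Haefliger groupoid. If $\Gamma_q$ denotes the Haefliger groupoid of $\R^q$, then every \'etale stack of dimension $q$ maps canonically to $[\Gamma_q]$. Hence $H^*(B\Gamma_q;\R)$ is the ring of characteristic classes of such stacks, and equally of foliations of codimension $q$.

Bott and Haefliger \cite{BH} constructed a homomorphism
$$\Delta:H^*(WO_q)\longrightarrow H^*(B\Gamma_q;\R),$$
where
$$WO_q=\Lambda(h_j: j\le q \text{ odd})\otimes\R[c_1,\dots,c_q]/(\text{weight}>q),\qquad dh_j=c_j .$$
Here $c_j$ has degree $2j$ and weight $j$, and $h_j$ has degree $2j-1$ and weight $0$. We may replace the generators $c_{2k}$ by the Pontryagin classes $p_k$, of weight $2k$. By a theorem of Vey \cite{God}, $H^*(WO_q)$ then has a basis consisting of the Pontryagin monomials of weight at most $q$ and the \emph{Vey monomials}
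$$h_I\,c_J\,p_K .$$
In a Vey monomial, $I$ is a non-empty set of odd numbers at most $q$, with least element $i$; $J$ is a multiset of odd numbers which are at least $i$; $K$ is a multiset of positive integers; and the weight $w$ satisfies $w\le q<w+i$. The monomial is \emph{variable} if $w+i=q+1$. Otherwise it extends to codimension $q+1$ and is called \emph{rigid}.

The basic question is whether $\Delta$ is injective. Many variable classes are known to be independent, by work of Godbillon--Vey \cite{GV}, Baker \cite{Bak}, Heitsch \cite{Hei}, Kamber--Tondeur \cite{KT} and Hurder \cite{H81}, among others. A general argument sketched by Fuks has not been completed; see the survey \cite{H08}, and \cite[Problem 5.8]{H23} for the framed version. Much less is known about rigid classes. Hurder found non-zero ones for framed foliations \cite{H81,H24}, but \cite{H08} records that no example is known for $WO_q$.

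We do not settle the injectivity of $\Delta$. We address the following stable form of the problem.

\begin{dfn}
A Vey monomial $h_Ic_Jp_K$ is \textbf{stable} if the number $\ell(K)$ of its Pontryagin factors satisfies
$$2\ell(K)\ge\max(I\cup J)+3 .$$
\end{dfn}

If $2m\ge n+3$, then multiplication by $p_1^m$ takes every Vey monomial of $WO_n$ to a stable Vey monomial of $WO_{n+2m}$. So every combinatorial type of secondary class occurs among the stable ones.

\subsection{Ineffective isotropy and flat summands}
The difficulty lies with the odd indices. The class $c_j$ is exact for $j$ odd, so it is never carried by a cycle. At best it is carried by a chain whose boundary is a flat bundle of rank $j$ with non-zero Borel class $h_j$. Formally, products of such chains and flat bundles assemble into cycles dual to all of the Vey basis. However, the formal cycles have the right codimension only if the flat bundles are counted with rank zero, whereas a flat bundle occupies transverse directions like any other.

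We get around this by putting those directions to a second use. A flat vector bundle with rational holonomy carries a small gerbe whose ineffective isotropy consists of affine functions. On this gerbe there is a line bundle, a version of the Poincar\'e bundle, whose curvature has non-zero top power. Thus the same directions support both the Borel classes and the greatest amount of curvature that Bott's vanishing theorem allows. The characteristic map does not see ineffective isotropy, so in a second step we let that isotropy act effectively on a surface. This turns the curvature of the line bundle into Pontryagin classes.

The use of connectivity of $B\Gamma_q\to BO(q)$ to produce secondary classes is due to Hurder \cite{H81}. The calculation in Section \ref{sec:line} is a variant of Heitsch's residue calculations \cite{Hei}.

\subsection{Organization and main results}
Section \ref{sec:chains} assembles the chains on all Haefliger groupoids into a commutative algebra, on which integration of characteristic forms is multiplicative. Section \ref{sec:gerbe} constructs the gerbe described above, and Section \ref{sec:eff} gives two ways of passing back to effective stacks. In Section \ref{sec:var} we prove:

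\begin{thm}\label{thm:A}
For every $q$, the stable variable monomials are linearly independent in $H^*(B\Gamma_q;\R)$. They remain so modulo the image of $H^*(B\Gamma_{q+1};\R)$.
\end{thm}

There is no restriction on the degree: these classes reach degree $q^2/2-O(q)$.

Section \ref{sec:rig} treats rigid classes. Write $\Gamma^r_q$ for the Haefliger groupoid of class $C^r$.

\begin{thm}\label{thm:C}
Let $3\le r<\infty$ and $k\ge2$, and let $j$ be odd with $2j\ge(r+3)k$. Let $I$ be a set of odd numbers with $\min I=j$ and $\max I<2m$. Then the rigid class $h_Ic_jp_1^m$ is non-zero in $H^*(B\Gamma^r_q;\R)$ for $q=2j+2m-k$.
\end{thm}

For general rigid classes our result is conditional. Consider the statement

\medskip
\noindent$(C_j)$\quad \emph{$H_d(B\Gamma_j;\R)\to H_d(BO(j);\R)$ is injective for $d=2j-1$ and onto for $d=2j$.}
\medskip

\noindent The homotopy fiber $B\overline\Gamma_j$ of $B\Gamma_j\to BO(j)$ is $(j+1)$-connected \cite{Thu}, so $(C_1)$ and $(C_2)$ hold. The Haefliger--Thurston conjecture (see \cite{Nar}) asserts that $B\overline\Gamma_j$ is $2j$-connected, which implies $(C_j)$.

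\begin{thm}\label{thm:B}
Assume $(C_j)$ for $j<q$. Then the stable monomials which are either variable or of weight less than $q$ are linearly independent in $H^*(B\Gamma_q;\R)$.
\end{thm}

\begin{cor}
Let $\alpha$ be any Vey monomial of $WO_n$, and let $2m\ge n+3$.
\begin{itemize}
\item[i)] If $\alpha$ is variable, then $p_1^m\alpha$ is non-zero in codimension $n+2m$.
\item[ii)] If $\alpha$ is rigid and the Haefliger--Thurston conjecture holds, then $p_1^m\alpha$ is non-zero in codimension $n+2m+1$.
\end{itemize}
In each case, the classes so obtained are linearly independent.
\end{cor}

So a conjecture about degrees at most twice the codimension governs the stable secondary classes in all degrees. Our method says nothing about rigid monomials of weight exactly $q$.

\section{Characteristic Forms and Haefliger Groupoids}\label{sec:chains}

\subsection{Conventions and notations}
Homology and cohomology have real coefficients. Everything is of class $C^\infty$. The constructions of Sections \ref{sec:chains}--\ref{sec:eff} also make sense in class $C^r$ for $r\ge3$, which we use only for Theorem \ref{thm:C}.

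Let $T$ be one of the groups $0$, $\R$, $\R/\Z$.

\begin{dfn}
$\Gamma^T_n$ is the \'etale groupoid over $\R^n$ whose arrows are the germs of automorphisms
$$(v,z)\mapsto(f(v),z+g(v))$$
of the trivial principal $T$-bundle.
\end{dfn}

Thus $\Gamma_n^0=\Gamma_n\subset\Gamma_n^T$. In the language of \cite{Car}, the effective part of $[\Gamma^T_n]$ is $[\Gamma_n]$, and $[\Gamma_n^T]$ is the \'etal\'e realization of the small gerbe of principal $T$-bundles. A map from a manifold to $[\Gamma^T_n]$ is a Haefliger structure with a foliated $T$-bundle. We call it a \emph{$\Gamma_n^T$-structure}. By Thom's theorem, $H_*(B\Gamma^T_n)$ is spanned by closed oriented manifolds with such a structure.

We recall the characteristic forms \cite{Bott}. Let $F$ be the differential ideal generated by the differentials of the transverse coordinates, so that $F^{n+1}=0$. A \emph{Bott connection} on the normal bundle, or on the $T$-bundle, is one whose connection forms in the local charts lie in $F$. Let $\nabla$ be a Bott connection on the normal bundle, with curvature $\Omega$, and let $\nabla^*$ be its adjoint for some metric. We put $c_j=\operatorname{tr}\Omega^j$. For odd $j$, we let $h_j$ be half the Chern--Simons form of the pair $(\nabla^*,\nabla)$, so that $dh_j=c_j$. We normalize the Pontryagin classes by
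\begin{equation}\label{eq:p}
\sum_{k\ge0}p_kt^k=\exp\Big(\sum_{k\ge1}(-1)^{k-1}\frac{c_{2k}}{2k}\,t^k\Big).
\end{equation}
Let $x$ be the curvature of a Bott connection on the $T$-bundle. If $T=\R$, let $y$ be the connection form with respect to a global section, so that $dy=x$.

Let $\sW^T$ be the free graded-commutative algebra on all $c_j$, all $h_j$ with $j$ odd, and, where they are defined, $x$ and $y$. Give $x$ weight $1$ and $y$ weight $0$. Elements of weight $w$ yield forms in $F^w$. So the forms above define a map on
$$\sW^T_n=\sW^T/(\text{weight}>n).$$
In cohomology it does not depend on the choices. We have $\sW^0_n=WO_n\otimes\Lambda(h_j:j>n)$. Hence $H^*(\sW^0_n)$ also has a Vey basis, with no upper bound on $I$. Its Vey monomials have degree greater than $2n$.

We shall use two standard facts.
\begin{itemize}
\item[(F1)] Modulo curvature, $h_j$ is a multiple of $\operatorname{tr}(\nabla-\nabla^*)^{2j-1}$, which vanishes on a bundle of rank less than $j$. For such a bundle $h_j\in F$, and $h_j=0$ if $\nabla$ is flat.
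\item[(F2)] The forms $c_j$ and $h_j$ are additive for direct sums. If $\nabla$ is block triangular, then characteristic numbers may be computed from its diagonal blocks. Indeed, rescaling the metric on one block does not change them, and makes the off-diagonal block tend to zero.
\end{itemize}

\subsection{The algebra of chains}
For an \'etale groupoid $\G$ with nerve $\G_\bullet$, consider the simplicial set whose $p$-simplices are the smooth maps $\Delta^p\to\G_p$. It has the homology of $B\G$. Let $C_*(\G)$ be its normalized chain complex.

The symmetric group $S_n$ acts on $\Gamma^T_n$ by permuting coordinates. Each permutation is naturally isomorphic to the identity functor, so the complex of coinvariants
$$\sR^T_n=C_*(\Gamma^T_n)_{S_n}$$
still computes $H_*(B\Gamma^T_n)$. Taking the product of the germs $f$ and the sum of the germs $g$ defines functors $\Gamma^T_n\times\Gamma^T_{n'}\to\Gamma^T_{n+n'}$. These are associative, and commutative up to a block permutation. The shuffle product therefore makes
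$$\sR^T=\bigoplus_{n\ge0}\sR^T_n$$
a commutative differential graded algebra. We call $n$ the \emph{rank}. If $\tau\in\sR_1^T$ is the vertex at the origin, then multiplication by $\tau$ is the stabilization map.

Each $p$-simplex gives a $\Gamma^T_n$-structure on $\Delta^p$ with $p+1$ global charts. Average the trivial connections and standard metrics of these charts by barycentric coordinates, and do the same with their zero sections if $T=\R$. The resulting characteristic forms are natural for simplicial operators and invariant under $S_n$. The forms $c_j,h_j,x,y$ are additive for the product.

Regard $\sW^T$ as a Hopf algebra with primitive generators. Its graded dual is the free graded-commutative algebra on the functionals
$$\gamma_j,\quad\eta_j,\quad\xi,\quad\upsilon,$$
given by differentiation at the origin with respect to $c_j,h_j,x,y$. We fix signs so that $\partial\gamma_j=\eta_j$ for $j$ odd, and $\partial\xi=\upsilon$ if $T=\R$. The other generators are cycles. Let $\sF^T_n$ be the dual of $\sW^T_n$, that is, the span of the monomials of weight at most $n$. Then $\sF^T=\bigoplus_n\sF^T_n$ is an algebra graded by rank. By the theorems of Stokes and Fubini, integration of characteristic forms is a rank-preserving homomorphism of differential graded algebras
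$$\textstyle\int:\sR^T\longrightarrow\sF^T .$$

\begin{dfn}
A cycle of $\sF^T_n$ is \textbf{realized} by $z\in H_*(B\Gamma^T_n)$ if it is homologous to $\int z$.
\end{dfn}

\section{A Gerbe which Absorbs Flat Bundles}\label{sec:gerbe}

\subsection{The Heisenberg gerbe}
Let $A_k\subset GL_k(\Q)$ be the group of matrices with determinant in $\pm2^{\Z}$. For $T=\R$ or $\R/\Z$, let $G^T_k$ be the group of transformations of $\R^k\times T$ of the form
$$(v,z)\mapsto(gv+a,\ z+\lambda(v)+b),\qquad g\in A_k,\quad a\in\Q^k,\quad\lambda\in(\Q^k)^*,\quad b\in\Q .$$
The action groupoid $G^T_k\ltimes\R^k$ is \'etale and maps to $\Gamma^T_k$. Its ineffective isotropy consists of the affine functions $\lambda+b$. Exactly as before, the complexes
$$\sM_k=C_*(G^T_k\ltimes\R^k)_{S_k}$$
form a commutative differential graded algebra $\sM$, with a homomorphism $\sM\to\sR^T$.

On simplices of $\sM_k$ the connection on the normal bundle is flat. So all $c_j$ vanish, and by (F1) so do the $h_j$ with $j>k$. Hence $\int$ maps $\sM_k$ into
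$$\sM'_k=\operatorname{span}\{\eta_I\,\upsilon^\epsilon\,\xi^a:\ \max I\le k,\ a\le k\}\subset\sF^T_k .$$
Here $\max\emptyset=0$, and $\epsilon=0$ if $T=\R/\Z$. The sum $\sM'=\bigoplus_k\sM'_k$ is a differential subalgebra of $\sF^T$.

We need the following known result.

\begin{thm}\label{thm:BY}
Let $E$ be an irreducible algebraic representation of $SL_k$. Then $H^*(SL_k(\Q);E)$ is isomorphic, by restriction, to the continuous cohomology of $SL_k(\R)$ with coefficients in $E$. In particular, it vanishes if $E$ is non-trivial.
\end{thm}

For trivial $E$ this is the theorem of Borel and Yang \cite{BY}. For general $E$ it follows in the same way, by passing to the limit over $S$ in the description of the cohomology of $S$-arithmetic groups in \cite{BFG}. The vanishing is Wigner's lemma \cite{BW}. With trivial coefficients, the cohomology is the exterior algebra on the Borel classes $h_j$, for odd $3\le j\le k$, tensored with the span of $1$ and the Euler class when $k$ is even.

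\begin{lem}\label{lem:M}
The map $\int:\sM\to\sM'$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The case $k=0$ is immediate. For $k\ge1$ we have $A_k/SL_k(\Q)=\pm2^{\Z}$. This group fixes the Borel classes, and acts on the Euler class through the sign. Its own cohomology is $\Lambda(h_1)$. Hence
\begin{equation}\label{eq:A}
H^*(A_k)=\Lambda(h_j: j\le k\text{ odd}).
\end{equation}
Moreover, $H^*(A_k;E)=0$ for every non-trivial irreducible algebraic representation $E$ of $GL_k$. If $E$ is non-trivial on $SL_k$, this follows from Theorem \ref{thm:BY}. Otherwise $E=\det^e$ with $e\ne0$, and $2\in\pm2^\Z$ acts on $H^*(SL_k(\Q);E)$ by the scalar $2^e\neq1$.

Suppose $T=\R/\Z$. The kernel $N$ of $G^T_k\to A_k$ is a central extension of $\Q^k\oplus(\Q^k)^*$ by the torsion group $\Q/\Z$. So $H^*(N)=\Lambda^*((\R^k)^*\oplus\R^k)$. The $GL_k$-invariants of this algebra have as a basis the powers $\omega^a$, $0\le a\le k$, of the canonical $2$-form. The restriction of $x$ to $N$ is invariant. It is non-zero, because the two transformations $v_1\mapsto v_1+1$ and $z\mapsto z+v_1$ commute and define a circle bundle of degree $\pm1$ on the $2$-torus. So the $E_2$-term of the Hochschild--Serre spectral sequence is $H^*(A_k)\otimes\R[x]/(x^{k+1})$, and it consists of permanent cycles. This is the dual of $\sM'_k$, as required.

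Finally, $G_k^\R$ is a central extension of $G_k^{\R/\Z}$ by $\Z$. The form $y$ satisfies $dy=x$ and restricts to a generator of $H^1(\Z)$. So the case $T=\R$ follows from the Gysin sequence.
\end{proof}

\subsection{Realizing cycles}
Fix a set $\mathcal J$ of positive integers. Let $\sE_n\subset\sF^T_n$ be the span of the monomials
\begin{equation}\label{eq:E}
\gamma_{j_1}\cdots\gamma_{j_t}\,\eta_I\,\upsilon^\epsilon\xi^a\quad\text{with }j_1,\dots,j_t\in\mathcal J\text{ and }\max(a,\max I)\le n-j_1-\dots-j_t .
\end{equation}
This is a subcomplex. What matters is that the bound is imposed on $a$ and $I$ separately: the Borel classes take up no rank beyond that used by $\xi^a$.

\begin{prop}\label{prop:real}
Let $T=\R$ or $\R/\Z$, and suppose that $(C_j)$ holds for all $j\in\mathcal J$. Then every cycle of $\sE_n$ is realized by a class in $H_*(B\Gamma^T_n)$.
\end{prop}

\begin{proof}
For odd $j$, formula (\ref{eq:A}) provides a cycle $s_j\in\sM_j$, supported on the subgroupoid $A_j\ltimes\R^j$, with $\int s_j=\eta_j$. Its image lies in $\sR^0_j$ and has degree $2j-1$. Since $H_{2j-1}(BO(j))=0$, for $j\in\mathcal J$ there is a chain $D_j\in\sR^0_j$ with $\partial D_j=s_j$. Then $\int D_j-\gamma_j$ is a cycle of degree $2j$ in $\sF^0_j$. By the Vey basis, $H_{2j}(\sF^0_j)$ is dual to the space of Pontryagin polynomials of weight $j$, which is zero. So this cycle is a boundary.

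For even $j\in\mathcal J$, put $s_j=0$. By $(C_j)$ there is a cycle $D_j\in\sR^0_j$ of degree $2j$ with the same Pontryagin numbers as $\gamma_j$. Thus in both cases
$$\textstyle\int D_j=\gamma_j+\partial e_j\qquad\text{for some }e_j\in\sF^0_j .$$

Adjoin to $\sM$ polynomial variables $X_j$, for $j\in\mathcal J$, of rank $j$ and degree $2j$, with $\partial X_j=s_j$. Adjoin them also to $\sM'$, with $\partial X_j=\int s_j$. We obtain a commutative square of differential graded algebras
$$\begin{array}{ccc}
\sM[X]&\longrightarrow&\sR^T\\
\downarrow&&\downarrow\\
\sM'[X]&\stackrel{\varphi}{\longrightarrow}&\sF^T,
\end{array}$$
in which the top map sends $X_j$ to $D_j$, and $\varphi(X_j)=\gamma_j+\partial e_j$. The filtration by polynomial degree in $X$ is finite in each rank. So by Lemma \ref{lem:M}, the left map is a quasi-isomorphism. Hence the image under $\varphi$ of any cycle is realized.

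Let $\varphi_0:\sM'[X]\to\sF^T$ be the map of $\sM'$-algebras with $\varphi_0(X_j)=\gamma_j$. The formula $X_j\mapsto\gamma_j+\partial(te_j)$ defines a map to $\sF^T\otimes\R[t,dt]$ which is a homotopy from $\varphi_0$ to $\varphi$. So the two maps agree in homology. But $\varphi_0$ is an isomorphism onto $\bigoplus_n\sE_n$.
\end{proof}

\section{Passing Back to Effective Stacks}\label{sec:eff}
An action of $T$ on a surface turns a $\Gamma_n^T$-structure into a Haefliger structure of codimension $n+2$ on the associated bundle. Its normal bundle is an extension of the original normal bundle by the vertical tangent bundle, so (F2) applies. We use one such construction for each choice of $T$.

\subsection{The circle group}
For $\alpha\in\sW^0$, define $\alpha_m\in\sW^0$ as the coefficient of $u^m$ after the substitution
$$p_k\mapsto p_k+u\,p_{k-1},$$
in which $h_j$ and $c_j$ are fixed for $j$ odd.

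\begin{lem}\label{lem:circle}
There are non-zero constants $\kappa_m$, $m\ge1$, with the following property. For each $z\in H_d(B\Gamma_n^{\R/\Z})$ there is $z'\in H_{d+2}(B\Gamma_{n+2})$ such that, for every cocycle $\alpha\in WO_{n+2}$,
$$\langle\alpha,z'\rangle=\sum_{m\ge1}\kappa_m\,\langle\alpha_m\,x^{2m-1},z\rangle .$$
\end{lem}

\begin{proof}
We may assume that $z$ is given by a closed oriented manifold $B$. Let $O$ be the weighted projective line $\mathbb P(1,2)$. The circle acts on this orbifold with two fixed points: a smooth point, with weight $2$, and the point with isotropy $\Z/2$, with weight $-1$. The associated bundle over $B$ is a closed oriented orbifold with a map to $[\Gamma_{n+2}]$. Let $z'$ be the image of its fundamental class.

Choose an invariant metric on $O$. Its Levi-Civita connection, coupled to a Bott connection on the circle bundle, is an orthogonal Bott connection on the vertical tangent bundle. So this bundle contributes nothing to $h_j$ or $c_j$ for $j$ odd. If $e$ is its Euler form, then by (\ref{eq:p}) it changes $p_k$ to $p_k-4\pi^2e^2p_{k-1}$. Hence $\alpha$ is represented by $\sum_m(-4\pi^2)^m\alpha_m\,e^{2m}$.

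By equivariant Chern--Weil theory, the fiber integral of $e^{2m}$ is a constant multiple of the form $x^{2m-1}$. The localization formula gives the constant as
$$\pm\left(2^{2m-1}-\tfrac12\right),$$
which is non-zero for $m\ge1$.
\end{proof}

\begin{rmk}
The orbifold point is needed. On the round sphere the contributions of the two poles cancel.
\end{rmk}

\subsection{The additive group}\label{sec:line}
If $P\in\R[c_1,c_2,\dots]$ has weight $N$, then $h_IP$ is closed in codimension $N$ and vanishes in codimension $N-1$. It therefore defines a class in $H^*(B\Gamma_N,B\Gamma_{N-1})$. Write
\begin{equation}\label{eq:Pw}
P(c_1+2x,\ c_2+2x^2,\ \dots)=\sum_wP_{(w)}\,x^w .
\end{equation}

\begin{lem}\label{lem:line}
For each $z\in H_d(B\Gamma^\R_n)$ there is $z'\in H_{d+5}(B\Gamma_{n+3},B\Gamma_{n+2})$ such that, whenever $1\notin I$ and $P$ has weight $n+3$,
$$\langle h_IP,z'\rangle=\sum_{w\ge3}\langle h_I\,P_{(w)}\,y\,x^{w-3},z\rangle .$$
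\end{lem}

\begin{proof}
We may assume that $z$ is given by a closed oriented manifold $B$, and it suffices to obtain the formula up to a non-zero factor.

\textbf{The fiber.} Write a non-zero point of $\R^2$ as $e^u\theta$ with $|\theta|=1$. Let $\Phi$ be the flow of $\phi(u)\partial_u$, where $\phi=1$ for $u\le0$ and $\phi=0$ for $u\ge1$. Let $\R\times SL_2(\R)$ act on $\R^2$ by
$$(s,g)\cdot(\theta,u)=\left(g\theta/|g\theta|,\ \Phi^{s+\log|g\theta|}(u)\right).$$
Near the origin, $(s,g)$ acts as the linear map $e^sg$. On $\{u\ge1\}$, the factor $\R$ acts trivially.

Let $\Sigma$ be a closed oriented hyperbolic surface, and let $V$ be the flat plane bundle given by a lift of its holonomy to $SL_2(\R)$. Choose a metric on $V$ compatible with its area form. Let $M$ be the unit circle bundle, and let $Y$ be the disc bundle $\{u\le2\}$. The flat structure gives $M$ a foliation of codimension one. The tautological line in the pullback of $V$ to $M$ is parallel along its leaves. Choose a Bott connection $\nabla'$ on this pullback which preserves the line and the area form, and let $\sigma$ be the connection form of the line. Then $\int_M\sigma\,d\sigma$ is a non-zero multiple of the Godbillon--Vey number of $M$, which is non-zero \cite{GV}.

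\textbf{The cycle.} On $B'=B\times[0,1]$, take the coordinate $t\in[0,1]$ as a further transverse coordinate. Multiply the transition functions of the $\R$-bundle by $\chi(t)$, where $\chi=0$ near $0$ and $\chi=1$ near $1$. This is a $\Gamma^\R_{n+1}$-structure with forms $y'=\chi y$ and $x'=dy'$. The action above gives a Haefliger structure of codimension $n+3$ on $B'\times Y$. Near the boundary it is the product of a structure of codimension $n+2$ with the coordinate $t$. So it defines a relative class $z'$.

\textbf{The vertical bundle.} We construct a Bott connection on the vertical plane bundle, independent of $t$ near the boundary, such that
\begin{equation}\label{eq:res}
\int_YQ=\pm\,Q(1,1)\,(x')^{w-2}\int_M\sigma\,d\sigma
\end{equation}
for every invariant polynomial $Q$ of degree $w\ge3$ on $\mathfrak{gl}_2$, with a sign independent of $Q$. We write $Q$ as a function of the eigenvalues. Let $L$ be the real line bundle associated with the $\R$-bundle. On $\{u\le0\}$ the vertical bundle is $L\otimes V$. There are four regions.

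On $\{u\le-2\}$ use the connection of $L$ and the flat connection of $V$. Then $Q=Q(x',x')$ is pulled back from $B'$ and contributes nothing to (\ref{eq:res}).

On $\{-2\le u\le-1\}$ interpolate from the flat connection of $V$ to $\nabla'$. The curvature of $V$ is trace-free, and its entries lie in the ideal generated by the defining $1$-form of the foliation of $M$. So again $Q=Q(x',x')$.

We now have a triangular connection with diagonal curvatures $x'\pm d\sigma$. The radial vector field has covariant derivative equal to itself times $\vartheta=du+y'+\sigma$, and $\vartheta\in F$. On $\{-1\le u\le0\}$ subtract $\rho(u)\vartheta\cdot\mathrm{id}$ from the connection, where $\rho$ increases from $0$ to $1$. By the transgression formula, this region contributes, up to sign,
$$\int_M(y'+\sigma)\,\frac{Q(x'+d\sigma,\ x'-d\sigma)-Q(0,-2d\sigma)}{x'+d\sigma},$$
where the fraction denotes a polynomial. Only the coefficient of $\sigma\,d\sigma$ matters. Since $Q$ is symmetric and $w\ge3$, the numerator is $Q(1,1)(x')^w$ modulo $(d\sigma)^2$. So that coefficient is $-Q(1,1)(x')^{w-2}$.

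On $\{0\le u\le2\}$ the line spanned by $\partial_u$ is still invariant. We continue with a triangular Bott connection whose diagonal connection forms are $\phi'(u)(y'+\sigma)$ and $-2\sigma$. The form $Q$ is then pulled back along $u\mapsto\phi'(u)$. This is a closed path in $\R$, so the contribution is zero. This proves (\ref{eq:res}).

\textbf{The characteristic numbers.} Since $P$ has top weight, only the class of $h_I$ modulo $F$ matters. As $1\notin I$, (F1) shows that the vertical bundle does not contribute to it. Expand $P$ as a sum of products of a polynomial in the normal bundle of $B$ and a polynomial $Q$ in the vertical bundle. If $Q$ has degree at most $2$, the first factor has weight greater than $n$ and vanishes. By (\ref{eq:res}), integrating the other terms over $Y$ gives a fixed non-zero multiple of $\sum_{w\ge3}h_IP_{(w)}(x')^{w-2}$. Finally, the integral of $(x')^{w-2}$ over $[0,1]$ is $y\,x^{w-3}$.
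\end{proof}

\section{Variable Classes}\label{sec:var}
Adjoin to $\sR^0$ an exterior variable $\varepsilon$ of rank $1$ with $\partial\varepsilon=\tau$. In rank $N$ the result is the mapping cone of stabilization. Hence
$$\bigoplus_NH_*(B\Gamma_N,B\Gamma_{N-1})$$
is a graded-commutative ring. Set $\varepsilon=0$, integrate, keep the part of weight $N$ in rank $N$, and set $\eta_1=0$. This defines a homomorphism from that ring to
$$\Lambda(\eta_3,\eta_5,\dots)\otimes\R[\gamma_1,\gamma_2,\dots].$$
It records the values of the relative classes $h_IP$ with $1\notin I$. Let $\mathsf S$ be its image, which is a subalgebra.

Define polynomials $\beta_w$ by
$$\sum_w\beta_wx^w=\exp\Big(2\sum_j\gamma_jx^j\Big).$$
By Taylor's formula and (\ref{eq:Pw}), we have $\langle P,\beta_wf\rangle=\langle P_{(w)},f\rangle$ for every polynomial $f$ in the $\gamma_j$.

\begin{prop}\label{prop:S}
If $1\notin I$ and $w\ge\max I+3$, then $\mathsf S$ contains $\eta_I\beta_wf$ for every $f\in\R[\gamma_1,\gamma_2,\dots]$.
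\end{prop}

\begin{proof}
Take $T=\R$ and $\mathcal J=\{1\}$. Put $a=w-2$, let $b\ge0$, and put $n=a+b-1$. The cycle
$$\partial(\xi^a\gamma_1^b\eta_I)=a\,\upsilon\,\xi^{a-1}\gamma_1^b\,\eta_I+b\,\xi^a\gamma_1^{b-1}\eta_1\eta_I$$
lies in $\sE_n$, since $\max I\le a-1$. As $(C_1)$ holds, Proposition \ref{prop:real} shows that it is realized by a class $z$. The second term pairs to zero with forms that do not involve $h_1$. So Lemma \ref{lem:line}, applied to $z$, gives
$$\eta_I\,\beta_w\,\gamma_1^b\in\mathsf S .$$
In particular, $\beta_v\in\mathsf S$ for all $v\ge3$. By $(C_2)$ there is a class in $H_4(B\Gamma_2)$ on which $c_2$ is non-zero. The exact form $c_1^2$ vanishes on it, so $\gamma_2\in\mathsf S$. Since $\beta_v\equiv2\gamma_v$ modulo decomposables, the elements $\gamma_1,\gamma_2,\beta_3,\beta_4,\dots$ generate $\R[\gamma_1,\gamma_2,\dots]$. The proposition follows.
\end{proof}

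\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\alpha$ be a non-zero linear combination of stable variable monomials. We show that its coboundary in $H^*(B\Gamma_{q+1},B\Gamma_q)$ is non-zero. This coboundary is represented by $d\alpha$, computed in $WO_{q+1}$.

For a variable monomial with $i=\min I$, we have
$$d(h_Ic_Jp_K)=h_{I\setminus\{i\}}\,c_ic_Jp_K$$
in $WO_{q+1}$, since the other terms have weight greater than $q+1$. Distinct monomials have distinct images, because $i$ is the least index in $c_ic_J$. So $d\alpha=\sum_{I'}h_{I'}P^{I'}$, where $1\notin I'$ and some $P=P^{I'}$ is non-zero. Every monomial $c_{J'}p_K$ of $P$ satisfies $2\ell(K)\ge\max I'+3$.

By (\ref{eq:p}), the substitution (\ref{eq:Pw}) sends $p_k$ to $p_k+x^2p_{k-1}$. Call the weight of $c_{J'}$ the odd weight of $c_{J'}p_K$. Among the monomials of $P$ of greatest odd weight, let $\ell$ be the greatest value of $\ell(K)$. The part of $P_{(2\ell)}$ of that odd weight is obtained by keeping those monomials with $\ell(K)=\ell$ and lowering each index in $K$ by one. This operation is injective on multisets of size $\ell$. Hence $P_{(2\ell)}\ne0$.

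Choose $f$ with $\langle P_{(2\ell)},f\rangle\ne0$. By Proposition \ref{prop:S}, the element $\eta_{I'}\beta_{2\ell}f$ comes from a relative homology class, and $d\alpha$ is non-zero on that class.
\end{proof}

\section{Rigid Classes}\label{sec:rig}
In this section $T=\R/\Z$, so that $\xi$ is a cycle and $\sM'$ has zero differential.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Rigid monomials come from $H^*(B\Gamma_{q+1})$. So by Theorem \ref{thm:A}, a linear relation among the given monomials can involve only rigid ones. Let $\alpha$ be a non-zero linear combination of stable rigid monomials of weight less than $q$. We show that $\Delta(\alpha)\neq0$.

Let $m$ be the greatest value of $\ell(K)$ occurring in $\alpha$, and put $n=q-1-2m\ge0$. By stability, all indices in the sets $I$ and $J$ are less than $2m$. The coefficient $\alpha_m$ is obtained by keeping the monomials with $\ell(K)=m$ and lowering each index in $K$ by one. If such a monomial has weight $w$, then $w<q<w+i$, and so
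$$w-2m\le n<(w-2m)+i .$$
Thus $\alpha_m$ is a non-zero combination of Vey monomials of $\sW^0_n$. Hence there is a cycle $\zeta\in\sF^0_n$ with $\langle\alpha_m,\zeta\rangle\ne0$. Setting $\gamma_j=\eta_j=0$ for all odd $j>2m$ is a chain map which does not change this pairing. So we may assume that $\zeta$ does not involve these generators.

Let $\mathcal J=\{1,\dots,n\}$. Since $(q-2)-n=2m-1$, the cycle $\zeta\,\xi^{2m-1}$ satisfies condition (\ref{eq:E}) in rank $q-2$. By Proposition \ref{prop:real} it is realized by a class $z\in H_*(B\Gamma_{q-2}^{\R/\Z})$. Lemma \ref{lem:circle} gives $z'\in H_*(B\Gamma_q)$ with
$$\langle\alpha,z'\rangle=\kappa_m\,(2m-1)!\,\langle\alpha_m,\zeta\rangle\ne0 .\qedhere$$
\end{proof}

When only one odd Chern class is present, a weaker connectivity statement suffices. In finite regularity one is available. The following is Tsuboi's vanishing theorem for the homology of diffeomorphism groups, expressed through the Mather--Thurston theorem.

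\begin{thm}[\cite{Ts85,Ts89}]\label{thm:Ts}
If $1\le r<\lfloor(n+1)/k\rfloor-1$, then $B\overline\Gamma{}^r_n$ is $(n+k)$-connected.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We work in class $C^r$. Put $n=2j-1-k$. Then $n\ge j$ and $n+1\ge(r+2)k$. By Theorem \ref{thm:Ts},
$$H_{2j-1}(B\Gamma^r_n)\cong H_{2j-1}(BO(n))=0 .$$
So, with $s_j$ as in the proof of Proposition \ref{prop:real}, there is a chain $D\in\sR^0_n$ of degree $2j$ with $\partial D=\tau^{n-j}s_j$. By Stokes' theorem, $\int_Dc_j=\pm1$.

By Lemma \ref{lem:M} there is a cycle $a\in\sM_{2m-1}$ with $\int a=\eta_I\xi^{2m-1}$. Since $j\in I$, we have $\int s_ja=0$. By the same lemma, $\tau^{n-j}s_ja=\partial b$ for some $b\in\sM$. Hence
$$z=Da-b$$
is a cycle of $\sR^{\R/\Z}$, of rank $n+2m-1=q-2$.

Apply Lemma \ref{lem:circle} to $z$ and $\alpha=h_Ic_jp_1^m$. This gives
$$\langle\alpha,z'\rangle=\sum_{l=1}^m\kappa_l\binom ml\int_zh_I\,c_j\,p_1^{m-l}\,x^{2l-1}.$$
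The forms $c_j$ and $p_1$ vanish on $a$ and on $b$. So $b$ contributes nothing, and on $Da$ the whole factor $c_jp_1^{m-l}$ must be integrated over $D$. As $D$ has degree $2j$, only the term $l=m$ survives. It equals
$$\pm\,\kappa_m\int_Dc_j\int_ah_Ix^{2m-1}\ne0 .\qedhere$$
\end{proof}

\end{document}
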